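\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the antibasic Hodge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30; 53C12; 58A14}
\keywords{Riemannian foliation, antibasic cohomology, Hodge theory, resolvent}

\begin{abstract}
Habib and Richardson proved a spectral theorem and a Hodge theorem for the
forms orthogonal to the basic forms of a Riemannian foliation on a closed
manifold. We derive both, for every bundle-like metric, directly from the
classical theory of $d+\delta$. The proof exhibits a bounded self-adjoint
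perturbation of $d+\delta$ that commutes with the basic projection. That this
projection preserves smoothness, which the original proof takes from earlier
work, is obtained along the way. The invariance of antibasic cohomology under
changes of metric and foliated homotopy equivalences is also recovered.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold $M$, the Hodge theorem follows from two
properties of $D=d+\delta$: it is self-adjoint with compact resolvent, and the
domains of its powers are the Sobolev spaces. If an orthogonal projection
commutes with an operator having these properties, then the projection preserves
smoothness, and the spectral decomposition of the operator restricts to its range.

Now let $M$ carry a foliation $\F$. In \cite{HR}, Habib and Richardson studied
the space $\Omega_a$ of smooth forms that are $L^2$-orthogonal to the basic
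forms. It is a complex under $\delta$, and its homology $H_a^*(M,\F)$ is called
the antibasic cohomology. For a Riemannian foliation with a bundle-like metric,
their Hodge theorem \cite[Theorem 6.1, Corollaries 6.2 and 6.5]{HR} states that
\begin{equation*}
\Omega_a^k=\mathcal H_a^k\oplus\delta\Omega_a^{k+1}\oplus d_a\Omega_a^{k-1},
\qquad H_a^k(M,\F)\cong\mathcal H_a^k,\qquad \dim\mathcal H_a^k<\infty .
\end{equation*}
Here $d_a$ is the antibasic component of $d$, and $\mathcal H_a^k$ is the kernel
of $\Delta_a=(d_a+\delta)^2$ in degree $k$.

Their proof has two stages. The first is quoted from \cite{AL} and \cite{PR}:
the orthogonal projection $P_b$ onto the basic forms preserves smoothness, which
is proved there with Molino's structure theory, and there are explicit formulas
for $[d,P_b]$ and $[\delta,P_b]$. The second \cite[Section 5]{HR} rebuilds
elliptic theory for $d_a+\delta$, which need not be pseudodifferential. It
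proceeds through G\aa rding's inequality, higher order estimates, Friedrichs
mollifiers, weak solutions and elliptic regularity.

We replace both stages by one argument. In Section \ref{SettingSection} we take
an operator $L$ that differs from $D$ by a bundle endomorphism, and we show by an
integration by parts that, for large $|t|$, a form $u$ is basic as soon as
$(L+it)u$ is basic (Lemma \ref{KeyLemma}). In Section \ref{AnalysisSection} a
Neumann series then shows that a bounded self-adjoint perturbation $T$ of $D$
commutes with $P_b$, and a brief induction shows that $T$ shares the two
properties of $D$ named above. The smoothness of $P_b$, the spectral theorem
(Theorem \ref{SpectralTheorem}) and the Hodge theorem (Theorem
\ref{HodgeTheorem}) follow. No structure theory, mean curvature, mollifiers or
orientations are used. The two invariance theorems of \cite{HR} are included as
Proposition \ref{MetricProp} and Theorem \ref{HomotopyTheorem}; the proof of the
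Hodge theorem does not depend on them.

Several of the ingredients have a history. Kamber and Tondeur \cite{KT} studied
basic forms by means of an elliptic operator on all forms, and this method was
developed in \cite{NRT}, \cite{AL}, \cite{PR} and \cite{HR}. Mason \cite{Ma} used
stochastic flows to construct a semigroup that preserves basic forms; Lemma
\ref{KeyLemma} is a resolvent analogue of this. Closest in spirit is the work of
\'Alvarez L\'opez and Kordyukov \cite{AK} on the projection onto all leafwise
harmonic forms. They also start from a commutation identity, correct a first
order operator by a bounded one so that it commutes with the projection, and
induct on the Sobolev index. Their more general result rests on long time
estimates for the leafwise heat flow, which are not needed here. Finally,
removing the off-diagonal blocks of an operator is a standard device when a
projection is already known to preserve its domain and to have bounded commutator
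with it; see for example \cite[Appendix A]{SW}. The point of the present
arrangement is that $T$ is defined, and shown to commute with $P_b$, before
anything is known about the regularity of $P_b$.

\section{Basic and antibasic forms}

Let $\F$ be a smooth foliation of a closed Riemannian manifold $(M,g)$. Write
$\Omega$ for the smooth forms and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for
the $L^2$ inner product and norm defined by the Riemannian density $dv_g$. We use
complex coefficients. The spaces and operators in the theorems are invariant under
conjugation, so the results hold for real forms as well. The \textbf{basic} and
\textbf{antibasic} forms are
\begin{align*}
\Omega_b&=\{\beta\in\Omega: X\lrcorner\beta=0=X\lrcorner d\beta
\text{ for all }X\in\Gamma(T\F)\},\\
\Omega_a&=\{\alpha\in\Omega:\langle\beta,\alpha\rangle=0
\text{ for all }\beta\in\Omega_b\}.
\end{align*}
From $d\Omega_b\subseteq\Omega_b$ we get $\delta\Omega_a\subseteq\Omega_a$, and
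we set
\begin{equation*}
H_a^k(M,\F)=\ker\bigl(\delta|_{\Omega_a^k}\bigr)\big/\delta\Omega_a^{k+1}.
\end{equation*}
Let $V$ be the closure of $\Omega_b$ in $L^2$, and let $P_b$ and $P_a=1-P_b$ be
the orthogonal projections onto $V$ and $V^\perp$. They preserve degrees. The
equations defining $\Omega_b$ pass to $L^2$ limits in the sense of distributions,
so
\begin{equation}\label{smoothParts}
\Omega\cap V=\Omega_b,\qquad \Omega\cap V^\perp=\Omega_a .
\end{equation}

The following is \cite[Theorem 2.1]{HR}, with the same proof written without
star operators.

\begin{proposition}\label{MetricProp}
Up to isomorphism, $H_a^k(M,\F)$ does not depend on $g$. It is therefore
invariant under foliated diffeomorphisms.
\end{proposition}

\begin{proof}
Given a second metric $g'$, define a degree preserving automorphism $J$ of
$\Lambda T^*M$ by $(\omega,J\alpha)_{g'}\,dv_{g'}=(\omega,\alpha)_g\,dv_g$. Then
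$\langle\omega,J\alpha\rangle'=\langle\omega,\alpha\rangle$. Taking $\omega$
basic gives $J\Omega_a=\Omega_a'$, and taking $\omega$ exact gives
$\delta'J=J\delta$.
\end{proof}

\section{Riemannian foliations and an adapted de Rham operator}
\label{SettingSection}

From now on $\F$ is Riemannian and $g$ is bundle-like. This means that $\F$ is
given locally by the fibers of Riemannian submersions $\pi:U\to\bar U$, any two
of which differ locally by an isometry of the bases. Bars will denote objects on
$\bar U$.

The map $\pi_*$ identifies $(T\F)^\perp|_U$ with $\pi^*T\bar U$, and the
pullbacks of the Levi-Civita connections $\bar\nabla$ patch together to a metric
connection on $(T\F)^\perp$. Let $\nabla$ be its direct sum with any metric
connection on $T\F$. Thus $\nabla$ is a metric connection on $TM$ that preserves
$T\F$, and $\pi_*:TU\to\pi^*T\bar U$ is parallel. Denote its torsion by $\Theta$
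and its curvature by $R$.

\begin{lemma}\label{ConnectionLemma}
If $X\in T\F$, then $\Theta(X,Y)$ and $R(X,Y)Z$ lie in $T\F$ for all $Y,Z$. A
smooth form $u$ is basic if and only if $X\lrcorner u=0$ and $\nabla_Xu=0$ for
all $X\in T\F$.
\end{lemma}

\begin{proof}
Because $\pi_*$ is parallel, evaluation on projectable vector fields gives
\begin{equation*}
\pi_*\Theta(X,Y)=\bar\Theta(\pi_*X,\pi_*Y)=0,\qquad
\pi_*R(X,Y)Z=\bar R(\pi_*X,\pi_*Y)\pi_*Z=0,
\end{equation*}
and also $\nabla_X\pi^*\bar\beta=0$ for every form $\bar\beta$ on $\bar U$. A
form killed by every $X\lrcorner$ is locally $u=\sum u_I\,\pi^*dy^I$, with $y$
coordinates on $\bar U$. Then $\nabla_Xu=\sum(Xu_I)\,\pi^*dy^I=X\lrcorner du$.
\end{proof}

Put $c(Y)u=Y^\flat\wedge u-Y\lrcorner u$. Using any local orthonormal frame
$(e_j)$ of $TM$, with coframe $(e^j)$, define
\begin{equation*}
L=\sum_jc(e_j)\nabla_{e_j}:\Omega\to\Omega .
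\end{equation*}
The same formula with the Levi-Civita connection of $M$ gives $D=d+\delta$. Hence
\begin{equation*}
D=L+A
\end{equation*}
for a smooth endomorphism $A$ of $\Lambda T^*M$.

\begin{lemma}\label{KeyLemma}
For all real $t$ with $|t|$ sufficiently large, the following holds: if
$u\in\Omega$ and $(L+it)u$ is basic, then $u$ is basic.
\end{lemma}

\begin{proof}
Define sections $v,w$ of $T^*\F\otimes\Lambda T^*M$ by
\begin{equation*}
v(X)=X\lrcorner u,\qquad w(X)=\nabla_Xu\qquad(X\in T\F).
\end{equation*}
We must show that $v=w=0$. On this bundle let
$\widehat L=\sum_j(1\otimes c(e_j))\nabla_{e_j}$. Since $c(e_j)$ is skew-adjoint,
$\widehat L$ differs from its formal adjoint by an operator of order zero. Taking
the imaginary part of $\langle(\widehat L\pm it)z,z\rangle$ therefore gives a
constant $C$ such that
\begin{equation}\label{estimate}
|t|\,\|z\|\le\|(\widehat L\pm it)z\|+C\|z\|
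\end{equation}
for all smooth sections $z$ and all real $t$.

Write $\nabla^2_{Y,Z}=\nabla_Y\nabla_Z-\nabla_{\nabla_YZ}$. As $\nabla$ preserves
$T\F$, we have $(\nabla_Yv)(X)=X\lrcorner\nabla_Yu$ and
$(\nabla_Yw)(X)=\nabla^2_{Y,X}u$. The anticommutator of $X\lrcorner$ and $c(Y)$
is $g(X,Y)$, so
\begin{equation}\label{first}
X\lrcorner Lu=w(X)-(\widehat Lv)(X).
\end{equation}
Since $\nabla$ is metric, $\nabla_XLu=\sum_jc(e_j)\nabla^2_{X,e_j}u$, and the
Ricci identity gives
\begin{equation}\label{second}
\nabla_XLu=(\widehat Lw)(X)+\sum_jc(e_j)
\bigl(R(X,e_j)u-\nabla_{\Theta(X,e_j)}u\bigr).
\end{equation}
Curvature acts on forms as a derivation, so by Lemma \ref{ConnectionLemma},
\begin{equation*}
R(X,e_j)u=-\sum_\ell e^\ell\wedge v\bigl(R(X,e_j)e_\ell\bigr),\qquad
\nabla_{\Theta(X,e_j)}u=w\bigl(\Theta(X,e_j)\bigr).
\end{equation*}
The sum in \eqref{second} is thus $K(v,w)(X)$, where $K$ is a bundle map
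independent of $u$ and $t$.

By hypothesis $X\lrcorner$ and $\nabla_X$ annihilate $(L+it)u$. In view of
\eqref{first} and \eqref{second}, this says
\begin{equation*}
(\widehat L-it)v=w,\qquad(\widehat L+it)w=-K(v,w).
\end{equation*}
Now \eqref{estimate} yields $|t|(\|v\|+\|w\|)\le C'(\|v\|+\|w\|)$ with $C'$
independent of $u$ and $t$. Hence $v=w=0$ when $|t|>C'$.
\end{proof}

\section{Functional analysis of the antibasic operators}\label{AnalysisSection}

Let $W^m$ be the Sobolev space of forms with $m$ derivatives in $L^2$. Apart from
general Hilbert space theory, we use only the following classical facts, valid on
any closed Riemannian manifold (see \cite[Chapter 5]{Roe}).
\begin{enumerate}
\item[(a)] The operator $D$ with domain $W^1$ is self-adjoint in $L^2$.
\item[(b)] $W^{m+1}=\{u\in W^m:Du\in W^m\}$ for $m\ge1$.
\item[(c)] The inclusion $W^1\subseteq L^2$ is compact, and
$\bigcap_mW^m=\Omega$.
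\end{enumerate}
Define
\begin{equation*}
B=P_aAP_b+P_bA^*P_a,\qquad T=D-B,\qquad\dom T=W^1 .
\end{equation*}
The operator $B$ is bounded and self-adjoint on $L^2$. By (a) and (c), $T$ is
self-adjoint and has compact resolvent.

\begin{proposition}\label{CommuteProp}
The projections $P_b$ and $P_a$ commute with $T$.
\end{proposition}

\begin{proof}
Let $t$ be real with $|t|$ large. By (a), $\|(D+it)^{-1}\|\le|t|^{-1}$. So
$L+it=D+it-A$ is a bijection $W^1\to L^2$, and its inverse $G_t$ has norm at most
$(|t|-\|A\|)^{-1}$ on $L^2$. If $\beta\in\Omega_b$, then $u=G_t\beta$ solves
$Du=\beta+(A-it)u$. It is smooth by (b) and (c), and then basic by Lemma
\ref{KeyLemma}. By continuity, $G_t$ preserves $V$.

We have $T=L+E$ with $E=A-B$. The bounded operator $E$ also preserves $V$, since
$P_aEP_b=0$. Therefore so does
\begin{equation*}
(T+it)^{-1}=G_t\sum_{j\ge0}(-EG_t)^j ,
\end{equation*}
the series being norm convergent for large $|t|$. Replacing $t$ by $-t$, we see
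that the adjoint $(T-it)^{-1}$ preserves $V$ too. Thus $(T+it)^{-1}$ preserves
both $V$ and $V^\perp$, which is the assertion.
\end{proof}

\begin{proposition}\label{DomainProp}
For every $m\ge1$ we have $\dom T^m=W^m$. Consequently $P_b$ and $P_a$ preserve
every $W^m$, and $\Omega=\Omega_b\oplus\Omega_a$.
\end{proposition}

\begin{proof}
The case $m=1$ is the definition. Suppose $\dom T^m=W^m$. By Proposition
\ref{CommuteProp}, $P_b$ and $P_a$ preserve this space, and hence so does $B$.
By (b),
\begin{equation*}
\dom T^{m+1}=\{u\in W^m:Du-Bu\in W^m\}=\{u\in W^m:Du\in W^m\}=W^{m+1}.
\end{equation*}
The last statement follows from (c) and \eqref{smoothParts}.
\end{proof}

In particular $\Omega_a=P_a\Omega$ is dense in $V^\perp$, and the operators
\begin{equation*}
d_a=P_ad,\qquad D_a=d_a+\delta=P_aD,\qquad\Delta_a=D_a^2
\end{equation*}
map $\Omega_a$ to itself. On $\Omega_a$, the operators $d_a$ and $\delta$ are
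formal adjoints. Since $dP_b\Omega\subseteq\Omega_b$,
\begin{equation}\label{chainMap}
d_aP_a=P_ad\quad\text{on }\Omega .
\end{equation}
Hence $d_a^2=0$, and $\Delta_a=d_a\delta+\delta d_a$ preserves degrees.

\begin{theorem}[Antibasic spectral theorem]\label{SpectralTheorem}
Let $\F$ be a Riemannian foliation of a closed manifold with a bundle-like
metric. The $L^2$ closure $V^\perp$ of $\Omega_a$ has an orthonormal basis of
forms $\phi_j\in\Omega_a$ with
\begin{equation*}
D_a\phi_j=\lambda_j\phi_j,\qquad\Delta_a\phi_j=\lambda_j^2\phi_j ,
\end{equation*}
where the $\lambda_j$ are real and each bounded interval contains $\lambda_j$ for
only finitely many $j$. Both $D_a$ and $\Delta_a$ are essentially self-adjoint on
$\Omega_a$.
\end{theorem}

\begin{proof}
By Proposition \ref{CommuteProp}, $T$ restricts to a self-adjoint operator in
$V^\perp$ with compact resolvent. This restriction has an orthonormal eigenbasis
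$(\phi_j)$, with eigenvalues as stated. Each $\phi_j$ lies in
$\bigcap_m\dom T^m=\Omega$. For $\alpha\in\Omega_a$ we have
$T\alpha=P_aTP_a\alpha=D_a\alpha$, because $P_aBP_a=0$. Finally, $D_a$ and
$\Delta_a$ are symmetric, and the ranges of $D_a\pm i$ and $\Delta_a\pm i$ are
dense because they contain every $\phi_j$.
\end{proof}

\begin{remark}
This is \cite[Corollary 5.12 and Theorem 5.17]{HR}. The elliptic estimates
$\|\alpha\|_{W^{m+1}}\le C_m(\|\alpha\|_{W^m}+\|D_a\alpha\|_{W^m})$ on
$\Omega_a$, proved there as a preliminary, are now a consequence. Indeed,
$(T+i)^{-1}:W^m\to W^{m+1}$ is bounded by the closed graph theorem.
\end{remark}

\begin{remark}
A reader who accepts $P_b\Omega\subseteq\Omega_b$ from \cite{AL} or \cite{PR}, as
is done in \cite{HR}, can omit Lemma \ref{KeyLemma} and the Neumann series.
Locally $L\pi^*\bar\beta=\pi^*\bar D\bar\beta$, so $L$ preserves $\Omega_b$ and
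$P_aDP_b=P_aAP_b$ on $\Omega$. Together with its adjoint, this identity shows that
$T=P_bDP_b+P_aDP_a$ on the core $\Omega$, and Proposition \ref{CommuteProp}
follows.
\end{remark}

\section{Hodge decomposition and foliated homotopy}

Let $\mathcal H_a=\bigoplus_k\mathcal H_a^k$ be the kernel of $\Delta_a$ on
$\Omega_a$.

\begin{theorem}[Antibasic Hodge theorem]\label{HodgeTheorem}
Let $\F$ be a Riemannian foliation of a closed manifold $M$ with a bundle-like
metric. For every $k$, the space $\mathcal H_a^k$ is finite dimensional, and there
is an $L^2$-orthogonal decomposition
\begin{equation*}
\Omega_a^k=\mathcal H_a^k\oplus\delta\Omega_a^{k+1}\oplus d_a\Omega_a^{k-1}.
\end{equation*}
The inclusion of $\mathcal H_a^k$ induces isomorphisms
$\mathcal H_a^k\cong H_a^k(M,\F)$ and $\mathcal H_a^k\cong H^k(\Omega_a,d_a)$.
\end{theorem}

\begin{proof}
The space $\mathcal H_a$ is spanned by the finitely many $\phi_j$ with
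$\lambda_j=0$. The identity
$\langle\Delta_a\alpha,\alpha\rangle=\|d_a\alpha\|^2+\|\delta\alpha\|^2$ shows
that $\mathcal H_a=\ker d_a\cap\ker\delta$. Since $d_a$ and $\delta$ are adjoint
and $\delta^2=0$, the three summands are orthogonal.

Given $\alpha=\sum a_j\phi_j\in\Omega_a$, put
\begin{equation*}
h=\sum_{\lambda_j=0}a_j\phi_j\in\mathcal H_a,\qquad
u=\sum_{\lambda_j\ne0}\lambda_j^{-1}a_j\phi_j\in V^\perp\cap\dom T .
\end{equation*}
Then $Tu=\alpha-h$ lies in $\Omega=\bigcap_m\dom T^m$, and hence so does $u$.
Thus $u\in\Omega_a$ and $\alpha=h+\delta u+d_au$. Taking components of degree $k$
gives the decomposition.

In $\Omega_a^k$, the kernel of $\delta$ is the orthogonal complement of
$d_a\Omega_a^{k-1}$, so it equals $\mathcal H_a^k\oplus\delta\Omega_a^{k+1}$.
Likewise the kernel of $d_a$ is $\mathcal H_a^k\oplus d_a\Omega_a^{k-1}$. This
gives both isomorphisms.
\end{proof}

\begin{remark}
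Restricting $T$ to $V$ instead of $V^\perp$ proves the basic Hodge theorem of
\cite{KT}, \cite{AL}, \cite{PR} in the same words, with $d$ and $P_b\delta$ in
place of $d_a$ and $\delta$.
\end{remark}

We turn to homotopy invariance \cite[Theorem 6.8, Corollary 6.9]{HR}. By
Proposition \ref{DomainProp} and \eqref{chainMap}, $P_a$ induces an isomorphism
of complexes $(\Omega/\Omega_b,d)\to(\Omega_a,d_a)$. Theorem \ref{HodgeTheorem}
therefore gives
\begin{equation}\label{quotient}
H_a^k(M,\F)\cong H^k(\Omega/\Omega_b,d).
\end{equation}
A smooth map is \textbf{foliated} if it takes leaves into leaves. As in
\cite{HR}, a \textbf{foliated homotopy} is a continuous map
$F:[0,1]\times M\to M'$ for which each $F_s=F(s,\cdot)$ is smooth and foliated.
The next lemma serves only to reduce to homotopies that are smooth in $s$ as well.

\begin{lemma}\label{SmoothingLemma}
Let $(M',\F')$ be a Riemannian foliation of a closed manifold with a bundle-like
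metric. There is $\epsilon>0$ such that any two foliated maps
$f_0,f_1:(M,\F)\to(M',\F')$ at uniform distance less than $\epsilon$ are joined
by a smooth foliated homotopy.
\end{lemma}

\begin{proof}
Let $\exp$ be the exponential map of the connection of Section
\ref{SettingSection} on $M'$. Cover $M'$ by finitely many open sets $U_0$, each
relatively compact in the domain of a submersion $\pi:U\to\bar U$. Choose $r>0$
so that geodesics of length less than $r$ starting in $U_0$ remain in $U$, and so
that $\overline{\exp}$ is defined and injective on the $r$-ball at each point of
$\pi(U_0)$. For small $\epsilon$ we can write $f_1=\exp_{f_0}\xi$ with $\xi$
smooth and $|\xi|<r$. Set $F_s=\exp_{f_0}(s\xi)$. Since $\pi_*$ is parallel, $\pi$
takes geodesics to geodesics, so on $f_0^{-1}(U_0)$
\begin{equation*}
\pi F_s=\overline{\exp}_{\pi f_0}(s\,\pi_*\xi).
\end{equation*}
The case $s=1$ shows that $\pi_*\xi$ is determined by $\pi f_0$ and $\pi f_1$.
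These are locally constant along the leaves, hence so is $\pi F_s$, and $F_s$ is
foliated.
\end{proof}

\begin{theorem}\label{HomotopyTheorem}
Let $f:(M,\F)\to(M',\F')$ be a foliated map between Riemannian foliations of
closed manifolds with bundle-like metrics. Then $P_af^*P_a'$ induces a map
$H_a^k(M',\F')\to H_a^k(M,\F)$, these groups being computed with $d_a'$ and $d_a$.
This map is functorial and depends only on the foliated homotopy class of $f$. In
particular, it is an isomorphism if $f$ is a foliated homotopy equivalence.
\end{theorem}

\begin{proof}
Pullback by $f$ preserves basic forms, so it gives a chain map
$\Omega'/\Omega_b'\to\Omega/\Omega_b$, functorially in $f$. Under the
identification behind \eqref{quotient}, this chain map is $P_af^*P_a'$.

By uniform continuity and Lemma \ref{SmoothingLemma}, foliated homotopic maps are
joined by a finite chain of smooth foliated homotopies. For one such homotopy $F$,
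let $j_s(x)=(s,x)$. We have the usual formula
\begin{equation*}
F_1^*-F_0^*=dS+Sd,\qquad
S\omega=\int_0^1j_s^*\bigl(\partial_s\lrcorner F^*\omega\bigr)\,ds .
\end{equation*}
If $\omega$ is basic, then in a foliation chart of $M$ with transverse
coordinates $y$, the form $F^*\omega$ involves only $s$, $y$, $ds$ and $dy$. So
$S\omega$ is basic, and $S$ descends to a chain homotopy between the maps of
quotient complexes.
\end{proof}

\end{document}
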